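\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\renewcommand{\k}{\mathfrak{k}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\T}{\mathcal{T}(\Sigma)}
\newcommand{\ddb}{\partial_z\partial_{\bar z}}
\newcommand{\WP}[1]{\|#1\|^2_{\mathrm{WP}}}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\PSO}{PSO}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Weil--Petersson lower bounds for the Levi form of the energy on Teichm\"uller space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
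\maketitle

\begin{abstract}
The energy of equivariant harmonic maps is known to be a strictly plurisubharmonic function on Teichm\"uller space for Hitchin representations. We bound its Levi form from below by the Weil--Petersson metric. For Hitchin representations into $\PSL(3,\R)$ and $\PSp(2n,\R)$, and for maximal representations into Hermitian groups of tube type, the constant is independent of the representation, the complex structure and the genus. It is optimal in the first and last cases. For the other split groups our constant depends on the maximum of the energy density. We also prove strict plurisubharmonicity below the maximal Toledo invariant: for tube type groups of rank $r\le 2g-2$ it holds whenever $|\tau|>r(2g-3)$, and this threshold is optimal. It can fail for Anosov representations.
\end{abstract}

\section{Introduction}\label{sec:intro}
Fix a closed oriented surface $\Sigma$ of genus $g\ge2$ and a connected non-compact simple Lie group $G$ with trivial centre. A positive multiple $B$ of the Killing form defines a metric on the symmetric space $G/K$. If $\rho\colon\pi_1(\Sigma)\to G$ is reductive, then each point $X$ of the Teichm\"uller space $\T$ admits a $\rho$-equivariant harmonic map $f\colon\widetilde X\to G/K$ \cite{Cor}. We study the function $E(X)=\frac12\int_X|df|^2$ through its Levi form
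\[
L(\mu)=\partial_t\partial_{\bar t}\big|_{t=0}E(X_{t\mu}),
\]
where $X_{t\mu}$ is the deformation of $X$ with Beltrami coefficient $t\mu$. Let $\sigma|dz|^2$ be the metric of curvature $-1$ on $X$. The squared Weil--Petersson norm $\WP{\mu}$ is the minimum of $\int_X|\mu'|^2\sigma\,dx\,dy$ over all $\mu'$ in the class of $\mu$ in $H^1(X,K_X^{-1})=T_X\T$.

Our groups come with a preferred $\mathfrak{sl}_2$-triple $(e_+,h,e_-)$, the principal one in Theorem~\ref{thm:hitchin} and the diagonal one in Theorem~\ref{thm:hermitian}. It defines a homomorphism $\PSL(2,\R)\to G$, whose composition with the uniformising representation of $X$ we denote by $\rho_X$. Put
\[
d=B(e_+,e_-),\qquad \varepsilon=|df|^2_\sigma/d,\qquad \Lambda=\max_X\varepsilon .
\]
Thus $\varepsilon$ is the energy density, scaled so that $\varepsilon\equiv1$ for $\rho=\rho_X$. For the trace form and the principal triple of $\PSL(n,\R)$ we have $d=(n^3-n)/6$.

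\begin{theorem}\label{thm:hitchin}
Let $G$ be split and let $\rho$ be a Hitchin representation. Let $X\in\T$ and $\mu\in T_X\T$.
\begin{enumerate}
\item[(i)] If $G=\PSL(2,\R)$ or $\PSL(3,\R)$, then
\begin{equation}\label{eq:sharp}
L(\mu)\ge d\,\WP{\mu}.
\end{equation}
The same holds for any $G$ if the Higgs bundle of $\rho$ on $X$ is cyclic. In these cases equality holds for some $\mu\ne0$ if and only if $\rho=\rho_X$ up to an automorphism of $G$.
\item[(ii)] If $G=\PSp(2n,\R)$, then $L(\mu)\ge\frac{3}{4n^2-1}\,d\,\WP{\mu}$.
\item[(iii)] For every $G$ there is a constant $k$, depending only on $G$, such that
\[
d\,\Lambda^{-k}\WP{\mu}\le L(\mu)\le d\,\Lambda\WP{\mu}.
\]
\end{enumerate}
\end{theorem}

Part (ii) comes from a result on Hermitian groups. If $G$ is Hermitian of real rank $r$, we normalise the Toledo invariant $\tau$ so that the Milnor--Wood inequality is $|\tau|\le r(2g-2)$. Representations attaining this bound are called maximal.

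\begin{theorem}\label{thm:hermitian}
Let $G$ be Hermitian of tube type and rank $r$, and let $\rho$ be reductive.
\begin{enumerate}
\item[(i)] If $\rho$ is maximal, then $L(\mu)\ge d\,\WP{\mu}$ on all of $\T$. Equality holds for some $\mu\neq0$ at $X$ if and only if $\varepsilon\equiv1$ on $X$, as is the case for $\rho=\rho_X$.
\item[(ii)] If $|\tau|>\max\{r(2g-3),(r-1)(2g-2)\}$, then $E$ is strictly plurisubharmonic.
\item[(iii)] There is a reductive representation with $|\tau|=r(2g-3)$ whose energy is not strictly plurisubharmonic. So the threshold in (ii) is optimal whenever $r\le2g-2$.
\end{enumerate}
\end{theorem}

Strict plurisubharmonicity of $E$ was proved by Tromba for Fuchsian representations. He also identified the Hessian at the minimum with the Weil--Petersson metric \cite{Tro}. Toledo \cite{Tol} showed that $L\ge0$ in general, and Kim, Wan and Zhang \cite{KWZ} showed that $1/E$ is plurisuperharmonic. Our starting point is the theorem of Slegers \cite{Sle} that $L>0$ for Hitchin representations into $\PSL(n,\R)$, $\PSp(2n,\R)$, $\PSO(n,n+1)$ and $\mathrm G_2$. To\v si\'c \cite{Tos} computed $L$ and its kernel in terms of Higgs bundles (see also \cite{Hit26}). The closest earlier result is due to Collier, Toulisse and Wentworth \cite{CTW}, who proved $L>0$ for irreducible representations in all Cayley components. These include the Hitchin components and the maximal components of tube type groups.

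These strictness results give no lower bound for $L$. Theorem~\ref{thm:hitchin} gives one in every case of Slegers' theorem, and Theorem~\ref{thm:hermitian}(i) gives the optimal one for maximal representations. Theorem~\ref{thm:hermitian}(ii) reaches components that are not Cayley components. For instance, if $n,g\ge3$ it covers all reductive representations into $\PSp(2n,\R)$ with $\tau=n(2g-2)-2$.

Hitchin and maximal representations are Anosov, and \cite{CTW} asks for a dynamical description of the possible degeneracies of $L$. The Anosov property does not exclude them.

\begin{proposition}\label{prop:anosov}
For some $\Sigma$ there is a convex cocompact representation $\pi_1(\Sigma)\to\SO_0(4,1)$ whose energy is not strictly plurisubharmonic.
\end{proposition}

The statement one would most like is \eqref{eq:sharp} for all Hitchin representations and all $X$. We neither prove nor disprove it. Outside the cases in Theorem~\ref{thm:hitchin}(i) and (ii) we have not been able to remove the dependence on $\Lambda$.

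Slegers recovers the class of $\mu$ from one matrix entry of Toledo's equation. We regard this entry as a holomorphic left inverse of the Higgs field, and show that an upper bound for its norm gives a lower bound for $L$. The work lies in bounding this norm by the maximum principle. For Theorem~\ref{thm:hitchin}(iii) we combine Li's argument for the inequality $\varepsilon\ge1$ \cite{Li} with Kostant's slice theorem. For $\PSL(3,\R)$ we use an auxiliary function built from a cubic tensor. Theorem~\ref{thm:hermitian}(ii) has a separate proof, by intersection theory on a ruled surface determined by $\mu$. As a consequence we obtain a quantitative form of Slegers' index bound (Corollary~\ref{cor:index}).

Section~\ref{sec:higgs} collects the facts on Higgs bundles that we use. Section~\ref{sec:psh} treats the Levi form, and Section~\ref{sec:proof} contains the proofs.

\section{Non-Abelian Hodge correspondence}\label{sec:higgs}
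Let $\g=\k\oplus\p$ be the Cartan decomposition and extend $B$ bilinearly to $\g^\C$. Let $\xi\mapsto\xi^*$ be the antilinear map equal to $1$ on $\p$ and to $-1$ on $\k$. Then $\langle\xi,\eta\rangle=B(\xi,\eta^*)$ is a Hermitian product, and $\ad\xi^*$ is the adjoint of $\ad\xi$.

The harmonic map $f$ determines a principal $K$-bundle on $X$ with a connection $\nabla$. We write $\g_f\supset\p_f$ for the associated bundles with fibres $\g^\C\supset\p^\C$, so that $\p_f=f^*T_\C(G/K)$. Tensors are always represented by their coefficients in a local coordinate $z=x+iy$, and $|\cdot|$ denotes the norm of the coefficient. The Higgs field $\phi=\partial_zf$ satisfies Hitchin's equations \cite{Hit87}
\begin{equation}\label{eq:hitchin}
\nabla_{\bar z}\phi=0,\qquad[\nabla_{\bar z},\nabla_z]=[\phi,\phi^*].
\end{equation}
Let $v$ be a non-vanishing local holomorphic section of the bundle associated to a representation of $\g^\C$, with a metric in which $\xi^*$ acts as the adjoint of $\xi$. From \eqref{eq:hitchin} we get $\ddb|v|^2=|\nabla_zv|^2+\langle[\phi,\phi^*]v,v\rangle$. The Cauchy--Schwarz inequality then gives
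\begin{equation}\label{eq:bochner}
\ddb\log|v|^2\ge\frac{\langle[\phi,\phi^*]v,v\rangle}{|v|^2}=\frac{|\phi^*v|^2-|\phi v|^2}{|v|^2},
\end{equation}
with equality exactly where $\nabla_zv\in\C v$. We combine this with $\ddb\log\sigma=\sigma/2$ and the following form of the Ahlfors--Schwarz lemma.

\begin{lemma}\label{lem:ahlfors}
If $u\in C^\infty(X)$ satisfies $\ddb u\ge\frac\sigma2(1-\exp(-u))$, then either $u<0$ everywhere or $u\equiv0$.
\end{lemma}
\begin{proof}
Evaluating at a maximum gives $u\le0$. As $u$ is bounded, it follows that $\ddb u\ge C\sigma u$ for some $C>0$, and the strong maximum principle applies.
\end{proof}

\subsection{Hitchin component}\label{sec:hitchincomp}
Let $G$ be split. Choose Chevalley generators $x_i,h_i,y_i$ of $\g^\C$, with simple roots $\alpha_i$. The principal triple is
\[
h=\sum r_ih_i,\qquad e_+=\sum\sqrt{r_i}\,x_i,\qquad e_-=\sum\sqrt{r_i}\,y_i,
\]
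where the numbers $r_i>0$ are determined by $\alpha_i(h)=2$. Let $\g_j$ be the $2j$-eigenspace of $\ad h$. Put $\mathfrak b=\bigoplus_{j\ge0}\g_j$ and $N=\exp\bigoplus_{j\ge1}\g_j$.

By \cite{Hit92}, for a Hitchin representation there is an isomorphism of holomorphic Lie algebra bundles $\g_f\cong\bigoplus_j\g_j\otimes K_X^j$ under which
\begin{equation}\label{eq:section}
\phi=e_-+q(z),\qquad q(z)\in\ker\ad e_+\subset\textstyle\bigoplus_{j\ge1}\g_j .
\end{equation}
The case $q=0$ corresponds to $\rho_X$. The element $e_+$ defines a global holomorphic section of $\g_f\otimes K_X^{-1}$, with
\begin{equation}\label{eq:eplus}
[e_+,\phi]=h,\qquad B(e_+,\phi)=d.
\end{equation}
The Higgs bundle is called \emph{cyclic} if $q$ takes values in the highest root space. In that case $h^*=h$ for the harmonic metric \cite{Bar}. For $\PSL(2,\R)$ every Higgs bundle \eqref{eq:section} is cyclic.

\subsection{Hermitian groups}\label{sec:hermitian}
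Let $G$ be Hermitian of tube type and rank $r$. The following facts can be found in \cite{BGR}. There is a splitting $\p^\C=\p^+\oplus\p^-$ into abelian subalgebras, which are the $\pm2$-eigenspaces of a central element $h=h^*$ of $\k^\C$. This element belongs to a triple $(e_+,h,e_-)$ with $e_\pm\in\p^\pm$, the \emph{diagonal} triple. The corresponding homomorphism $\PSL(2,\R)\to G$ multiplies Toledo invariants by $r$. There is a homogeneous polynomial $\det$ of degree $r$ on $\p^-$ which transforms under $K^\C$ by a character, and $\{\det\ne0\}$ is the $K^\C$-orbit of $e_-$.

Write $\phi=\phi^++\phi^-$. After exchanging $\p^+$ and $\p^-$ if necessary, we have $|\tau|\le\operatorname{rk}(\phi^-)(2g-2)$ \cite[Theorem 1.1]{BGR}. Here $\operatorname{rk}(\phi^-)$ is an integer at most $r$, equal to $r$ exactly when $\det\phi^-\not\equiv0$. Moreover $\det\phi^-$ is a holomorphic section of a line bundle of degree $r(2g-2)-|\tau|$. Hence, if $|\tau|>(r-1)(2g-2)$, then $\det\phi^-\not\equiv0$ and its number of zeros, counted with multiplicity, is
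\begin{equation}\label{eq:zeros}
\delta=r(2g-2)-|\tau|.
\end{equation}

\section{Plurisubharmonicity}\label{sec:psh}
The next formula is a variational form of the computations in \cite{Tol,Tos,CTW}. We include a proof, since we need the exact constant and we allow reducible representations. Integrals are taken with respect to $dx\,dy$.

\begin{lemma}\label{lem:levi}
For every reductive $\rho$ and every smooth Beltrami differential $\mu$,
\[
L(\mu)=4\min_{\nu\in\Gamma(\p_f)}\int_X|\mu\phi-\nabla_{\bar z}\nu|^2+|[\phi,\nu]|^2 .
\]
\end{lemma}
\begin{proof}
Put $Q(\nu)=\int|\nabla_{\bar z}\nu|^2+|[\phi,\nu]|^2$. Integration by parts and \eqref{eq:hitchin} give $Q(\nu)=Q(\nu^*)$. Hence $Q(V_1-iV_2)=Q(V_1)+Q(V_2)$ for real sections $V_1,V_2$. By the second variation formula, the map $\exp_f(sV)$ has energy $E(X)+2s^2Q(V)+O(s^3)$ on $X$ when $V$ is real.

We first check that $f$ extends to a smooth family of harmonic maps $f_t$ on $X_{t\mu}$. The real null vectors of $Q$ are parallel for the flat connection $\nabla+\phi\,dz+\phi^*d\bar z$. So they are the fields $\xi\circ f$, with $\xi$ in a space $Z$ of $\rho$-invariant Killing fields. The implicit function theorem gives smooth families $f_t$ and $\xi_t\in Z$ such that $f_t$ has tension field $\xi_t\circ f_t$. The flow of $\xi_t$ preserves the energy, so this tension field is $L^2$-orthogonal to itself and vanishes.

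An equivariant map $u$ has energy
\[
\mathcal E(t,u)=2\int\frac{|u_{\bar z}-t\mu u_z|^2}{1-|t\mu|^2}
\]
on $X_{t\mu}$. For $|\zeta|=1$, the coefficient of $s^2$ in $\mathcal E(s\zeta,\exp_f(sV))$ is therefore $2A_\zeta(V)$, where
\[
A_\zeta(V)=Q(V)-4\re\int\langle\zeta\mu\phi,\nabla_{\bar z}V\rangle+2\int|\mu\phi|^2 .
\]
Harmonic maps minimise energy. So $\partial_s^2|_{s=0}E(X_{s\zeta\mu})=4\min_VA_\zeta(V)$, and the minimum is attained at $V=\partial_s|_{s=0}f_{s\zeta}$. Thus $L(\mu)=\min(A_1(V_1)+A_i(V_2))$. Substituting $2\nu=V_1-iV_2$ gives the formula.
\end{proof}

Take $\nu=0$ and the representative of $\mu$ that realises the Weil--Petersson norm. Since $\varepsilon=4|\phi|^2/(d\sigma)$, we obtain
\begin{equation}\label{eq:upper}
L(\mu)\le d\,\Lambda\WP{\mu}.
\end{equation}
All our lower bounds come from the following quantitative version of the argument in \cite{Sle}.

\begin{lemma}\label{lem:inverse}
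Let $s$ be a holomorphic section of $\g_f\otimes K_X^{-1}$ with $B(s,\phi)=1$, and let $M=\max_X\sigma|s|^2$. Then $L(\mu)\ge\frac4M\WP{\mu}$.
\end{lemma}
\begin{proof}
For $\nu\in\Gamma(\p_f)$ the pairing $B(s,\nu)$ is a smooth vector field. Hence
\[
\mu'=B(s,\mu\phi-\nabla_{\bar z}\nu)=\mu-\partial_{\bar z}B(s,\nu)
\]
represents the same class as $\mu$. It satisfies $\sigma|\mu'|^2\le M|\mu\phi-\nabla_{\bar z}\nu|^2$. Now integrate and apply Lemma~\ref{lem:levi}.
\end{proof}

Our counterexamples use a special case of the description of the kernel of $L$ in \cite{Tos}.

\begin{lemma}\label{lem:branch}
If $df$ vanishes at a point $p$, then $L$ is degenerate at $X$.
\end{lemma}
\begin{proof}
Let $z$ be a coordinate centred at $p$, and let $\chi$ be a cut-off function equal to $1$ near $p$. Then $\mu=z^{-1}\partial_{\bar z}\chi$ and $\nu=z^{-1}\chi\phi$ are smooth, and they show that $L(\mu)=0$. For a holomorphic quadratic differential $q$ we have $\int\mu q=-\pi q(p)$. As $K_X^2$ has no base points, the class of $\mu$ is non-zero.
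\end{proof}

\section{Proof}\label{sec:proof}

\subsection{Maximal representations and cyclic Higgs bundles}

\begin{proposition}\label{prop:graded}
Let $e$ be a holomorphic section of $\g_f\otimes K_X^{-1}$ with $B(e,\phi)=d$. Suppose that $h=[e,\phi]$ satisfies $h^*=h$ and $[h,e]=2e$, and that $\phi$ lies in the image of $\ad h$. Then $L(\mu)\ge d\,\WP{\mu}$, with equality for some $\mu\ne0$ if and only if $\varepsilon\equiv1$.
\end{proposition}
\begin{proof}
We have $|[\phi,e]|^2=B(h,[e,\phi])=B([h,e],\phi)=2d$. By \eqref{eq:bochner}, the function $u=\log\frac{\sigma|e|^2}{4d}$ satisfies
\[
\ddb u\ge\frac\sigma2+\frac{|[\phi^*,e]|^2-2d}{|e|^2}\ge\frac\sigma2(1-\exp(-u)).
\]
So $u\le0$ by Lemma~\ref{lem:ahlfors}, and Lemma~\ref{lem:inverse} with $s=e/d$ gives the inequality.

If equality holds for some $\mu\neq0$, then $\max u=0$ and so $u\equiv0$. Both inequalities above are then equalities. Hence $[\phi^*,e]=0$ and $\nabla_ze=(\partial_z\log|e|^2)e=-(\partial_z\log\sigma)e$. Applying $\nabla_{\bar z}$ gives
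\[
-\tfrac\sigma2e=[[\phi,\phi^*],e]=-[h,\phi^*].
\]
Thus $\phi^*-\frac\sigma4e$ lies in the kernel of the self-adjoint operator $\ad h$. It also lies in the image, so it vanishes. Therefore $|\phi|^2=B(\phi,\phi^*)=d\sigma/4$, that is, $\varepsilon\equiv1$. The converse follows from \eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hermitian}(i) and Theorem~\ref{thm:hitchin}(ii)]
Let $\xi\in\p^-$ with $\det\xi\ne0$. As $\xi$ is $K^\C$-conjugate to $e_-$, there is an element $e(\xi)\in\p^+$ with $[e(\xi),\xi]=h$. It is unique, because $\ad e_-$ is injective on the $2$-eigenspace of $\ad h$. So $\xi\mapsto e(\xi)$ is holomorphic, $K^\C$-equivariant and homogeneous of degree $-1$.

If $\rho$ is maximal, then $\det\phi^-$ has no zeros by \eqref{eq:zeros}. Hence $e=e(\phi^-)$ is a holomorphic section of $\g_f\otimes K_X^{-1}$. Since $\p^+$ is abelian and $B$-isotropic, we have $[e,\phi]=h$ and $B(e,\phi)=d$. Proposition~\ref{prop:graded} now gives Theorem~\ref{thm:hermitian}(i).

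Hitchin representations into $\PSp(2n,\R)$ are maximal \cite{BILW}. For the trace form, the diagonal triple has $d=n$ and the principal triple has $d=n(4n^2-1)/3$. This gives Theorem~\ref{thm:hitchin}(ii).
\end{proof}

\subsection{General Hitchin representations}

\begin{proof}[Proof of Theorem~\ref{thm:hitchin}(iii)]
The upper bound is \eqref{eq:upper}. By \eqref{eq:eplus} and Lemma~\ref{lem:inverse}, the lower bound follows from the pointwise estimate
\begin{equation}\label{eq:pointwise}
\sigma|e_+|^2\le4d\,\varepsilon^k .
\end{equation}
Below, the letters $C_j\ge1$ denote constants that depend only on $G$. Rescaling $B$ does not affect \eqref{eq:pointwise}, so we assume $d=1$.

Give $\g^\C$ and its fundamental representations reference norms $|\cdot|_0$ for which $y_i$ is the adjoint of $x_i$, using $B$ on $\g^\C$. Let $v_i$ be a unit highest weight vector of the $i$-th fundamental representation. A coordinate $z$ trivialises $\bigoplus\g_j\otimes K_X^j$, and so turns $v_i$ into a local holomorphic section. Since $hv_i=r_iv_i$, the formula
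\[
|v_i|^2=(\sigma/4)^{-r_i/2}\exp(-w_i)
\]
defines a global function $w_i$ on $X$.

Fix a point, and choose $z$ so that $\sigma=4$ there. By the Iwasawa decomposition, the harmonic metric at this point is $|\xi|=|an\cdot\xi|_0$, where $n\in N$ and $a=\exp(-U/2)$ with $U$ in the real span of the $h_i$. Evaluating on the $v_i$ shows that $U=\sum w_ih_i$. Put $u_i=\alpha_i(U)$, and write $\Ad(n)\phi=e_-+b$ with $b\in\mathfrak b$. Then
\begin{equation}\label{eq:unitary}
\Ad(an)\phi=\sum\sqrt{r_i}\exp(u_i/2)\,y_i+\Ad(a)b .
\end{equation}

We first show that $w_i\ge0$, following the argument of Li \cite{Li} for $\PSL(n,\R)$. The element \eqref{eq:unitary} maps $v_i$ to $cv_i+\sqrt{r_i}\exp(u_i/2)y_iv_i$ for some $c\in\C$, and $y_iv_i$ is a unit vector orthogonal to $v_i$. Its adjoint maps $v_i$ to a vector of norm at least $|c|$. So \eqref{eq:bochner} gives
\[
\ddb w_i\le r_i(\exp(u_i)-1)
\]
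at our point. Hence $u_i\ge0$ at a minimum of $w_i$. Put $m_j=\min_Xw_j$. As $\alpha_i(h_j)\le0$ for $j\ne i$, we get $\sum_j\alpha_i(h_j)m_j\ge0$ for every $i$. The inverse of the Cartan matrix has non-negative entries, so every $m_j$ is non-negative.

Next we bound $a$ and $b$ in terms of $\varepsilon$. The numbers $p_i=r_i|y_i|_0^2$ sum to $d=1$, and
\[
\sum p_iu_i=B([U,e_+],e_-)=B(U,h)=2\sum|y_i|_0^2\,w_i .
\]
By \eqref{eq:unitary} and Jensen's inequality,
\[
\varepsilon=\sum p_i\exp(u_i)+|\Ad(a)b|_0^2\ge\exp\Big(2\sum|y_i|_0^2\,w_i\Big)+|\Ad(a)b|_0^2 .
\]
Thus $\varepsilon\ge1$, $0\le w_i\le C_1\log\varepsilon$ and $|\Ad(a)b|_0^2\le\varepsilon-1$. Consequently
\begin{equation}\label{eq:ab}
\|\Ad(a)^{\pm1}\|^2\le\varepsilon^{C_2},\qquad|b|_0^2\le\varepsilon^{C_2}(\varepsilon-1).
\end{equation}

By Kostant \cite[Theorem 1.2]{Kos}, the adjoint action gives an isomorphism of affine varieties $N\times(e_-+\ker\ad e_+)\to e_-+\mathfrak b$. So $n$ is a polynomial function of $b$, equal to the identity at $b=0$. Hence $\Ad(n)e_+=e_++\Pi(b)$ for a fixed polynomial map $\Pi\colon\mathfrak b\to\bigoplus_{j\ge2}\g_j$ with $\Pi(0)=0$. Using \eqref{eq:ab} and then Bernoulli's inequality, we find
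\[
|e_+|^2\le\varepsilon^{C_2}\big(1+|\Pi(b)|_0^2\big)\le\varepsilon^{C_2}\big(1+C_3\varepsilon^{C_3}(\varepsilon-1)\big)\le\varepsilon^{C_2+2C_3}.
\]
This is \eqref{eq:pointwise}.
\end{proof}

If $\varepsilon\equiv1$, then $b=0$ everywhere by \eqref{eq:ab}, and so $q=0$ by Kostant's theorem. Thus, up to automorphisms of $G$, the only Hitchin representation with $\varepsilon\equiv1$ on $X$ is $\rho_X$. Together with \eqref{eq:eplus} and Proposition~\ref{prop:graded}, this proves Theorem~\ref{thm:hitchin}(i) for cyclic Higgs bundles, and in particular for $\PSL(2,\R)$.

\subsection{The group $\PSL(3,\R)$}
Here $h$ need not be self-adjoint. We apply the maximum principle to a majorant of $|e_+|^2$, for which we need an elementary inequality.

\begin{lemma}\label{lem:elementary}
For $a,b,c\in\C$ put $R=9|a-\bar ab|^2+|3\bar ac+b|^2$, $m=|b|^2+|c|^2$ and $t=|b|^2+\frac12|c|^2$. If $\theta\ge(1+t)^{-1}$, then
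\[
T:=2\big(R+|b|^2+2|c|^2-2\big)+\theta(1-m)^2+3\theta^{1/3}\ge0,
\]
and $T=0$ implies $a=b=c=0$.
\end{lemma}
\begin{proof}
Put $x=|b|$ and $\psi(x)=2x^2/\sqrt{1+x^2}$. We have $3\theta^{1/3}\ge3-t$, strictly if $t>0$. Since $m\ge t\ge x^2$, we also have
\[
\theta(1-m)^2\ge\frac{(1-m)^2}{1+t}=1-t-2m+\frac{(m+t)^2}{1+t}\ge1-t-2m+\psi(x)^2 .
\]
Together these give
\[
T\ge T':=2R+|c|^2+\psi(x)^2-2x^2,
\]
strictly if $t>0$. We claim that $T'\ge0$. This is clear for $x\ge1$, where $\psi(x)^2\ge2x^2$.

Let $x<1$ and put $D=(1-x)^2+|c|^2$. The triangle inequality, followed by minimisation over $|a|$, gives
\[
R\ge9|a|^2(1-x)^2+(x-3|a||c|)^2\ge\frac{x^2(1-x)^2}{D}.
\]
Hence $2R+|c|^2\ge2x^2(1-x)^2/D+D-(1-x)^2$. If $\sqrt2x\le1-x$, the right side is increasing in $D\ge(1-x)^2$, so it is at least $2x^2$ and the claim follows. Otherwise $(1+\sqrt2)x-1>0$, and the inequality of arithmetic and geometric means gives
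\[
2R+|c|^2\ge2\sqrt2\,x(1-x)-(1-x)^2=2x^2-\big((1+\sqrt2)x-1\big)^2 .
\]
The function $\psi$ is convex on $[0,1]$, because $\psi''=2(2-x^2)(1+x^2)^{-5/2}$. Also $\psi(1)=\sqrt2$ and $\psi'(1)=3/\sqrt2<1+\sqrt2$. So $\psi(x)\ge(1+\sqrt2)x-1$ on $[0,1]$, which proves the claim.

Finally, if $T=0$ then $t=0$, and then $18|a|^2=T'=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hitchin}(i) for $\PSL(3,\R)$]
Let $B$ be the trace form, so that $d=4$. Up to a constant gauge transformation, the Higgs bundle is $K_X\oplus\mathcal O\oplus K_X^{-1}$ with
\[
\phi=\begin{pmatrix}0&q_2&q_3\\1&0&q_2\\0&1&0\end{pmatrix}.
\qquad\text{We take}\qquad
s=\frac12\begin{pmatrix}0&1&0\\0&0&1\\0&0&0\end{pmatrix},
\]
so that $B(s,\phi)=1$. By Lemma~\ref{lem:inverse} it suffices to show $\sigma|s|^2\le1$.

The bundle is the complexification of a real Euclidean bundle. The Hermitian extension of the Euclidean metric is the harmonic metric, and the bilinear extension is the form $\kappa$ with matrix $(\delta_{i+j,4})$ \cite{Hit92}. The field $\phi$ is $\kappa$-symmetric. Let $v=dz$ be the local frame of the first summand. Then $\kappa(v,v)=\kappa(v,\phi v)=0$ and $\kappa(\phi v,\phi v)=1$. If we identify the bundle with its dual by $\kappa$, then $2s=v\otimes\phi v+\phi v\otimes v$.

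Put $\gamma=1/|v|$ and $u_1=\gamma v$. Let $u_3$ be the complex conjugate of $u_1$, and let $u_2$ be a real unit vector orthogonal to both. This is a unitary frame with $\kappa(u_i,u_j)=\delta_{i+j,4}$. For the right sign of $u_2$, the properties just listed and $\operatorname{tr}\phi=0$ show that in this frame
\[
\phi=\gamma\begin{pmatrix}a&b&c\\1&-2a&b\\0&1&a\end{pmatrix}
\]
for some functions $a,b,c$. Define $R,m,t$ as in Lemma~\ref{lem:elementary}. Put $P=1+3|a|^2$ and $\theta=P/(P+t)\ge(1+t)^{-1}$.

Consider the local holomorphic section of the third tensor power
\[
\eta=\phi v\otimes v\otimes v+v\otimes\phi v\otimes v+v\otimes v\otimes\phi v .
\]
As $\phi v=au_1+u_2$, we have $\gamma^2\eta=3a\,u_{111}+u_{211}+u_{121}+u_{112}$, where $u_{ijl}=u_i\otimes u_j\otimes u_l$. The relevant norms are
\[
|s|^2=\frac{1+2|a|^2}{2\gamma^2},\qquad|\eta|^2=\frac{3P}{\gamma^4},\qquad|\phi|^2=2\gamma^2(P+t).
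\]
Our majorant is
\[
\Psi=\Big(\tfrac1{18}|\eta|^4|\phi|^2\Big)^{1/3}=\frac{P}{\gamma^2\theta^{1/3}}\ge2|s|^2 .
\]
A change of coordinate with $dz'=J\,dz$ multiplies $\eta$ by $J^2$ and $\phi$ by $J^{-1}$. So $\sigma\Psi$ is a smooth positive function on $X$.

The matrix $F=\gamma^{-2}[\phi,\phi^*]$ has entries
\[
F_{11}=-F_{33}=m-1,\qquad F_{22}=0,\qquad F_{12}=3a-3\bar ab+c\bar b .
\]
Applying \eqref{eq:bochner} to $\eta$ and to $\phi$, we obtain
\begin{align*}
\ddb\log|\eta|^2&\ge\frac{\gamma^2}{P}\Big((2+9|a|^2)F_{11}+6\re(\bar aF_{12})\Big)
=\frac{\gamma^2}P\big(R+|b|^2+2|c|^2-2\big),\\
\ddb\log|\phi|^2&\ge\frac{|[\phi,\phi^*]|^2}{|\phi|^2}\ge\frac{2\gamma^4F_{11}^2}{|\phi|^2}=\frac{\gamma^2}{P}\,\theta(1-m)^2 .
\end{align*}
Adding twice the first inequality to the second gives
\[
\ddb\log\Psi\ge\frac{\gamma^2}{3P}\big(T-3\theta^{1/3}\big)=\frac{\gamma^2T}{3P}-\frac1\Psi .
\]
By Lemma~\ref{lem:elementary}, the function $u=\log(\sigma\Psi/2)$ satisfies the hypothesis of Lemma~\ref{lem:ahlfors}. Hence $\sigma|s|^2\le\sigma\Psi/2\le1$, which proves \eqref{eq:sharp}.

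If equality holds for some $\mu\ne0$, then $\max u=0$, so $u\equiv0$ and $T\equiv0$. Then $a=b=c=0$, so $\phi$ is nilpotent and $q_2=q_3=0$. The converse follows from \eqref{eq:upper}.
\end{proof}

\subsection{Non-maximal Toledo invariant}

\begin{proof}[Proof of Theorem~\ref{thm:hermitian}(ii)]
By \eqref{eq:zeros}, the section $\det\phi^-$ has $\delta<r$ zeros. Suppose that $L(\mu)=0$ for some $\mu$ whose class is non-zero. The $\p^-$-component of a minimiser in Lemma~\ref{lem:levi} is a section $\nu$ with $\nabla_{\bar z}\nu=\mu\phi^-$. We will deduce that $\delta\ge r$.

Choose local smooth vector fields $Y_\alpha$ with $\partial_{\bar z}Y_\alpha=\mu$. Their differences are holomorphic. Let $\zeta$ be the fibre coordinate on the total space of $K_X^{-1}$, and declare $(z,\zeta-Y_\alpha(z))$ to be holomorphic coordinates. This defines a holomorphic bundle of affine lines $A\to X$. A holomorphic section of $A$ is a global vector field $Y$ with $\partial_{\bar z}Y=\mu$, so there is none.

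Complete $A$ to a $\mathbb P^1$-bundle $S$ by adding a section $D$ at infinity, and let $F$ be a fibre. The normal bundle of $D$ is $K_X$, so $D^2=2g-2$. Numerical classes on $S$ are spanned by $D$ and $F$, and adjunction for these two curves gives $K_S\equiv-2D+(4g-4)F$.

We claim that every irreducible curve $C\ne D$ satisfies
\begin{equation}\label{eq:curves}
C\cdot D\ge C\cdot F .
\end{equation}
Put $j=C\cdot D\ge0$ and $m=C\cdot F$. The case $m=0$ is trivial. If $m=1$, then $C$ is a section. It must meet $D$, because $A$ has no holomorphic section. Now let $m\ge2$. We have $C\equiv mD+(j-m(2g-2))F$. Adjunction and the Riemann--Hurwitz formula for the normalisation of $C$ give
\[
0\le C^2+K_S\cdot C-m(2g-2)=(m-1)\big(2j-m(2g-2)\big).
\]
So $j\ge m(g-1)\ge m$, which proves \eqref{eq:curves}.

The section
\[
\nu-\zeta\phi^-=(\nu-Y_\alpha\phi^-)-(\zeta-Y_\alpha)\phi^-
\]
of the pull-back of $\p_f$ to $A$ is holomorphic. Its determinant is a polynomial of degree $r$ in $\zeta-Y_\alpha$, with holomorphic coefficients and leading coefficient $(-1)^r\det\phi^-$. Homogenising it, we obtain an effective divisor $Z$ on $S$ which does not contain $D$, with $Z\cdot F=r$ and $Z\cdot D=\delta$. Summing \eqref{eq:curves} over the components of $Z$ gives $\delta\ge r$, a contradiction.
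\end{proof}

\subsection{Examples and a corollary}

\begin{proof}[Proof of Theorem~\ref{thm:hermitian}(iii)]
Since $2g-3>0$, any $X$ carries a conformal hyperbolic metric with a single cone point of angle $4\pi$ \cite{Troy}. Its holonomy is a reductive representation into $\PSL(2,\R)$ with Euler number $\pm(2g-3)$. The developing map is equivariant and holomorphic, hence harmonic, and it is branched at the cone point. Compose with the diagonal homomorphism $\PSL(2,\R)\to G$ and the associated totally geodesic map. Then $|\tau|=r(2g-3)$, and Lemma~\ref{lem:branch} applies.
\end{proof}

The next example is modelled on a trefoil knot, in the spirit of the constructions of Gromov, Lawson and Thurston \cite{GLT}.

\begin{proof}[Proof of Proposition~\ref{prop:anosov}]
Let $c(t)=\cos2t+\cos3t$ and $\theta=2\pi/\ell$. Modulo $2\pi$, the function $c$ attains its maximum $2$ only at $0$, and this maximum is non-degenerate. So for a large integer $\ell$ we have $c(\theta)>0$ and
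\[
c(j\theta)\le c(2\theta)<2c(\theta)-2\qquad(2\le j\le\ell-2).
\]
In $\R^{4,1}=\C^2\oplus\R$, with the form $|z_1|^2+|z_2|^2-x^2$, put
\[
n_j=(2-c(\theta))^{-1/2}\big(e^{2ij\theta},e^{3ij\theta},\sqrt{c(\theta)}\big),\qquad j\in\mathbb Z/\ell .
\]
These are unit vectors. Consecutive ones are orthogonal, and all other pairs have product less than $-1$. The half-spaces $\langle\cdot,n_j\rangle\le0$ of $\mathbb H^4$ contain $o=(0,0,1)$ in their interiors. They cut out a right-angled polyhedron whose non-consecutive walls are ultraparallel.

The reflections in these walls give a discrete faithful representation of the reflection group $W$ of the regular right-angled $\ell$-gon in $\mathbb H^2$. It is convex cocompact, because $W$ is word hyperbolic and no two walls are asymptotic \cite{DH}. It extends to $\widehat W=W\rtimes\mathbb Z/\ell$ if we send the rotation of the polygon through $\theta$ to $\Theta=\operatorname{diag}(e^{2i\theta},e^{3i\theta},1)$.

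Let $\Gamma\subset W$ be a torsion-free, orientation-preserving subgroup of finite index which is normal in $\widehat W$. Put $X=\mathbb H^2/\Gamma$ and let $\rho$ be the restriction of our representation to $\Gamma$. As $\rho$ is non-elementary and the target is negatively curved, the equivariant harmonic map $f$ is unique. Hence $f$ is $\widehat W$-equivariant. It sends the centre $p$ of the polygon to $o$, the only fixed point of $\Theta$, and $df_p$ intertwines the two rotations. Their eigenvalues are $e^{\pm i\theta}$ on the source and $e^{\pm2i\theta},e^{\pm3i\theta}$ on the target. These sets are disjoint, so $df_p=0$ and Lemma~\ref{lem:branch} applies.
\end{proof}

Slegers deduced from strict plurisubharmonicity that critical points of $E$ have index at most $3g-3$. Our bounds also control the size of the eigenvalues.

\begin{corollary}\label{cor:index}
Let $X$ be a critical point of $E$, and let $L(\mu)\ge c\,\WP{\mu}$ be any of the bounds of Theorem~\ref{thm:hitchin} or Theorem~\ref{thm:hermitian}(i) that applies at $X$. Then at least $3g-3$ eigenvalues of the Hessian of $E$ with respect to the Weil--Petersson metric are at least $2c$. One can take $c=d$ for maximal representations into tube type groups, and for Hitchin representations into every split group of rank at most two.
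\end{corollary}
\begin{proof}
The Hessian $H$ satisfies $H(\mu,\mu)+H(i\mu,i\mu)=4L(\mu)$. So the sum of its eigenspaces with eigenvalue less than $2c$ contains no complex line, and has real dimension at most $3g-3$. At a critical point the Hopf differential $B(\phi,\phi)$ vanishes. In rank at most two this forces the Higgs bundle \eqref{eq:section} to be cyclic.
\end{proof}

\end{document}
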